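\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{A direct proof of the decomposition theorem for toric maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

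\begin{abstract}
De Cataldo, Migliorini and Musta\c{t}\u{a} determined the direct image of the intersection complex under a toric fibration, starting from the general decomposition and relative Hard Lefschetz theorems. We give a short proof of their result that uses neither theorem. The main step is an explicit computation with the complete K\"ahler metric defined by the logarithmic barrier of a polytope, which shows that toric intersection complexes have no stalk cohomology in odd degrees. We also recover the purity of the cohomology of the fibers and the combinatorial formulas for the multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

A complex toric variety is encoded by a fan, and a toric map by a map of fans, see \cite{Ful}. Through this dictionary, theorems on intersection cohomology become inequalities between numbers of cones. De Cataldo, Migliorini and Musta\c{t}\u{a} \cite{dCMM} worked this out for a \emph{toric fibration}, that is, a proper surjective toric map with connected fibers. Their main result is the following \cite[Theorems D and 5.1]{dCMM}. We write $\Delta_Y$ for the fan of $Y$, $V(\tau)$ for the orbit closure attached to $\tau\in\Delta_Y$, and $IC$ for the perverse intersection complex with rational coefficients.

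\begin{thmA}
For every toric fibration $f\colon X\to Y$ there are integers $s_{\tau,b}\geq 0$ such that
\begin{equation}\label{eq_dec}
Rf_*(IC_X)\simeq\bigoplus_{\tau\in\Delta_Y}\bigoplus_{b\in\Z}IC_{V(\tau)}^{\oplus s_{\tau,b}}[-b].
\end{equation}
They have the following properties:
\begin{enumerate}
\item[i)] $s_{\tau,b}=s_{\tau,-b}$.
\item[ii)] If $f$ is projective, then $s_{\tau,b}\geq s_{\tau,b+2\ell}$ for all $b,\ell\geq 0$.
\item[iii)] $s_{\tau,b}=0$ unless $b+\dim(X)-\dim(V(\tau))$ is even.
\end{enumerate}
\end{thmA}

In \cite{dCMM}, the existence of a splitting and property ii) are taken from the general theorems of \cite{BBD}, and this is where the difficulty lies. Our purpose is to prove all of Theorem~A directly. Besides basic toric geometry and the formalism of constructible sheaves, we use only the theory of harmonic forms on a complete K\"ahler manifold.

Call a graded vector space \emph{even} if it vanishes in odd degrees. Theorem~A follows formally from two evenness statements. The first is the purity theorem of \cite[Theorems 3.6 and B]{dCMM}, which we reprove.

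\begin{thmB}
Let $X$ be a simplicial toric variety. If $F$ is a fiber of a proper toric map $X\to Y$, then $H^k(F,\Q)$ is pure of weight $k$ and of Hodge--Tate type for every $k$. In particular, $H^*(F,\Q)$ is even. The same holds for $H^k(X,\Q)$ and $H^k_c(X,\Q)$ if the support of $\Delta_X$ is convex and full-dimensional.
\end{thmB}

The second concerns the complex $\cI_Y:=IC_Y[-\dim(Y)]$.

\begin{thmC}
For every toric variety $Y$, the stalks of $\cI_Y$ have even cohomology.
\end{thmC}

The statement of Theorem~C is well known: it was obtained in \cite{DL} and \cite{Fie} from the results of \cite{BBD}. What is new here is its proof. A polyhedron $\{\ell_i\geq 0\}$ carries the complete metric $\sum_i(d\ell_i/\ell_i)^2$, the Hessian of the logarithmic barrier $-\sum_i\log\ell_i$, and hence the open orbit of its toric variety carries a complete K\"ahler metric. For a cone of dimension $n$, the $L^2$ condition on an invariant form of degree $p$ in the angular variables is given by the single weight $e^{-(n-2p)t}$ on a half-line. Integration in $t$ thus reduces the local $L^2$-cohomology to harmonic forms on a cross-section. A bounded vector field shows that these have even degree, and one reads off both that the $L^2$ complex is the intersection complex and that its stalks are even.

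Let us compare this with the other routes to Theorem~A. The general decomposition theorem has proofs by reduction to finite fields \cite{BBD}, by Hodge modules \cite{Sai}, by an induction on Hodge--Riemann relations \cite{dCM}, and, most recently, by a cyclic cover transform combined with Deligne's semisimplicity theorem \cite{Wen}. The toric case over finite fields is treated in \cite{deC}. One can also work with sheaves on fans \cite{BBFK}, \cite{BrL}. There the splitting is formal, and the difficulty moves to Karu's absolute and relative Hard Lefschetz theorems \cite{Kar1}, \cite{Kar2}, which are proved together with Hodge--Riemann relations; see also \cite{AHL}. An earlier algebraic approach for barycentric subdivisions is in Ishida's preprint \cite{Ish}. The computation in Section~\ref{sec_L2} takes the place of these theories. We need no Hodge--Riemann relations, no semisimplicity theorem, and no weights on perverse sheaves. The Chow lemma and the cell decompositions used in \cite{dCMM} are not needed either.

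Several ideas are borrowed. Our proof of Theorem~B is the comparison of weights in \cite[Remark 4.9]{dCMM}, run without passing to a resolution. Lemma~\ref{lm_split} is the splitting argument for parity sheaves \cite[\S2]{JMW}. Extracting a Lefschetz property from a cone, as we do for ii), is classical, compare \cite[\S4]{BBFK}. The use of $L^2$ forms goes back to Cheeger, Goresky and MacPherson \cite{CGM} and to Zucker \cite{Zuc}, and matching a truncation by weight with a truncation by degree is the pattern of Looijenga's proof of Zucker's conjecture \cite{Loo}. Toric metrics are built from convex functions as in \cite{Gui}. Finally, Lemma~\ref{lm_polytope} applies a variant of Gromov's bounded primitive argument \cite{Gro} to the extra $\mathfrak{sl}_2$-action on torus-invariant forms \cite{Leu}. We are not aware of an earlier computation of the $L^2$-cohomology of the barrier metric.

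\bigskip

Section~\ref{sec_basic} fixes notation. Theorems~B, C and A are proved in Sections~\ref{sec_fibers}, \ref{sec_L2} and \ref{sec_dec}, respectively. In Section~\ref{sec_comb} we deduce the formulas of \cite{dCMM} for the Betti numbers of the fibers and for the $s_{\tau,b}$.

\section{Toric preliminaries}\label{sec_basic}

We work over $\C$ and refer to \cite{Ful} for the facts recalled here.

\subsection*{Varieties and maps}
A toric variety $X$ has dual lattices $N_X$ and $M_X$, a torus $T_X$, and a fan $\Delta_X$ with support $|\Delta_X|$. A cone $\sigma$ determines an affine open set $U_\sigma$ and an orbit $O(\sigma)$, whose distinguished point $x_\sigma$ has a subtorus as stabilizer. If $|\Delta_X|$ does not span, then $X$ is the product of a torus with the variety defined by the same fan in its linear span. Every fan has a simplicial refinement. A simplicial toric variety $X$ is a rational homology manifold, so that $\cI_X=\Q_X$.

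A toric map $f\colon X\to Y$ comes from a lattice map $f_N$, with real extension $f_\R$ and dual $f_M$. We have $f(x_\sigma)=x_{f_*(\sigma)}$, where $f_*(\sigma)$ is the smallest cone containing $f_\R(\sigma)$. The map is proper if and only if $f_\R^{-1}(|\Delta_Y|)=|\Delta_X|$.

A proper toric map is a fibration, that is, $f_*\cO_X=\cO_Y$, if and only if $f_N$ is surjective. Indeed, the functions on $f^{-1}(U_\tau)$ are spanned by the characters $\chi^u$ with $u\in M_X$ nonnegative on $f_\R^{-1}(\tau)$, that is, with $u$ in the image of the real cone $\tau^\vee$. These correspond bijectively to $\tau^\vee\cap M_Y$ for all $\tau$ exactly when $f_M$ is injective with saturated image. In particular, for a fibration the map $T_X\to T_Y$ has a section, which makes $f$ equivariant for $T_Y$.

\subsection*{Polyhedra}
Let $N$ and $M$ be dual lattices and $\bS=N_\R/N$. By a \emph{polyhedron} we mean a full-dimensional rational polytope or pointed cone $P\subseteq M_\R$. The moment map identifies the associated toric variety $Y_P$ with the quotient of $P\times\bS$ in which, over the relative interior of each face, one divides by the subtorus orthogonal to that face \cite[\S\S4.1--4.2]{Ful}, \cite[\S1.3]{Oda}. Orbits correspond to faces, and the open orbit is $Y_P^\circ=P^\circ\times\bS$. For a cone $P=\sigma^\vee$ we get $Y_P=U_\sigma$, the moment map being $\sum_u|\chi^u|u$, summed over generators of $\sigma^\vee\cap M$.

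\subsection*{The intersection complex}
We use Deligne's characterization \cite[\S3]{GM}. Let $\cL$ be a bounded complex of sheaves of real vector spaces on a toric variety $Y$, which resolves the constant sheaf on the open orbit. Suppose that at every point $y$ of every orbit $O$ of complex codimension $n\geq 1$, we have $\cH^k(\cL)_y=0$ for $k\geq n$, and the map
\[
\cH^k(\cL)_y\to\varinjlim_{U\ni y}H^k(U\smallsetminus O,\cL)
\]
is bijective for $k<n$. Then $\cL\simeq\cI_Y\otimes\R$.

\section{Cohomology of the fibers}\label{sec_fibers}

\begin{proof}[Proof of Theorem~B]
Suppose first that $|\Delta_X|$ is convex, of dimension $n=\dim(X)$. Let $F(X)$ be the union of the orbits $O(\sigma)$ with $\sigma$ not contained in the boundary of $|\Delta_X|$. Choose nonzero generators $u_1,\dots,u_r$ of the monoid $|\Delta_X|^\vee\cap M_X$. The map $(\chi^{u_i})\colon X\to\C^r$ is proper by the above criterion, and its fiber over $0$ is $F(X)$. Take a lattice point $v$ in the interior of $|\Delta_X|$, with one-parameter subgroup $\gamma_v$. The proper function
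\[
\rho=\sum_i|\chi^{u_i}|^{1/\langle u_i,v\rangle}
\]
satisfies $\rho(\gamma_v(t)x)=t\rho(x)$ for $t>0$. Hence the compact sets $\{\rho\leq\varepsilon\}$ are deformation retracts of $X$. Their intersection is $F(X)$, so restriction is an isomorphism of mixed Hodge structures
\begin{equation}\label{eq_retract}
H^k(X,\Q)\simeq H^k(F(X),\Q).
\end{equation}

The group $H^k_c((\C^*)^a,\Q)$ is a sum of copies of $\Q(a-k)$ and vanishes for $k>2a$. By the long exact sequences for compact supports, $H^k_c$ of any locally closed union of orbits is thus an iterated extension of structures $\Q(-j)$ with $2j\leq k$. This applies to the right-hand side of \eqref{eq_retract}, since $F(X)$ is compact. It also applies to $H_c^{2n-k}(X,\Q)$, so that by Poincar\'e duality
\[
H^k(X,\Q)\simeq H_c^{2n-k}(X,\Q)^*\otimes\Q(-n)
\]
involves only $\Q(-j)$ with $2j\geq k$. Therefore only $2j=k$ occurs. This proves the assertions for $X$ and for $F(X)$.

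Now let $F=f^{-1}(y)$ be a nonempty fiber of a proper toric map. After translating by $T_X$, we may assume that $F$ contains some $x_\sigma$. Then $y=x_\tau$ with $\tau=f_*(\sigma)$, and we may replace $Y$ by $U_\tau$. The support $|\Delta_X|=f_\R^{-1}(\tau)$ is now convex. The preimage of the relative interior of $\tau$ is nonempty, hence it is the relative interior of $|\Delta_X|$. Write $X=X_0\times T'$, where $T'$ is a torus and $X_0$ has full-dimensional fan support. A point $x\in X_0$ maps to $O(\tau)$ exactly when $x\in F(X_0)$, and then $f(x)=x_\tau$ because the torus of $X_0$ fixes $x_\tau$. Thus
\[
F=F(X_0)\times\{t\in T'\mid f(t)x_\tau=x_\tau\}.
\]
The second factor is a compact subvariety of a torus, hence finite, and the first part applies.
\end{proof}

\begin{rmk}
For Theorem~A we need only the evenness of $H^*(F,\Q)$, and this does not require Hodge theory. As in \cite{Tot} and \cite{Web}, use the toric endomorphism induced by multiplication by $2$ on $N_X$. It has degree $2^n$ and acts on $H_c^k((\C^*)^a,\Q)$ by $2^{k-a}$, so the same proof works with ``eigenvalue $2^j$'' in place of ``$\Q(-j)$''.
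\end{rmk}

\begin{rmk}
For a toric variety, the Chow group $A_q(X)_\Q$ maps isomorphically onto $W_{-2q}H^{BM}_{2q}(X,\Q)$ \cite[Theorem 3]{Tot}. If $X$ is simplicial with convex, full-dimensional fan support, Theorem~B therefore gives $A_q(X)_\Q\simeq H_{2q}^{BM}(X,\Q)$, as in \cite[Theorem A]{dCMM}.
\end{rmk}

\section{$L^2$-cohomology of the barrier metric}\label{sec_L2}

For a Riemannian manifold $Z$, let $L(Z)$ be the complex of real measurable forms $\beta$ such that $\beta$ and $d\beta$ are square-integrable, with $d$ taken in the sense of distributions. We write $g\approx g'$ if each of two metrics is bounded by a constant multiple of the other. Such metrics define the same complex.

\subsection*{The metric}
Let $P$ be a polyhedron, defined by finitely many inequalities $\ell_i\geq0$, with the $\ell_i$ nonzero affine functions. Let $m_j$ and $\theta_j$ be dual linear coordinates on $M_\R$ and $N_\R$. The Hessian of $\varphi=-\sum_i\log\ell_i$ is
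\[
g_P=\sum_i(d\ell_i/\ell_i)^2=\sum_{j,k}g_{jk}\,dm_j\,dm_k.
\]
This is a complete metric on $P^\circ$, since $(\log\ell_i)_i$ is a proper isometric embedding in a Euclidean space. Let $(g^{jk})$ be the inverse matrix and $x_j=\partial\varphi/\partial m_j$. On $Y_P^\circ=P^\circ\times\bS$ we use the complete metric
\begin{equation}\label{eq_metric}
G_P=g_P+\sum_{j,k}g^{jk}\,d\theta_j\,d\theta_k=\sum_{j,k}g^{jk}(dx_j\,dx_k+d\theta_j\,d\theta_k).
\end{equation}
It is K\"ahler for the complex structure with local coordinates $x_j+\sqrt{-1}\,\theta_j$, because its fundamental form $\omega_P=\sum_jdm_j\wedge d\theta_j$ is closed.

For $W\subseteq Y_P$ open, let $\cL_P(W)$ consist of the forms $\beta$ on $W\cap Y_P^\circ$ such that $\beta$ and $d\beta$ are square-integrable near every point of $W$. This is a complex of sheaves on $Y_P$. Every toric variety is locally the product of a torus with some $Y_P$, so Theorem~C follows from the next result.

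\begin{tm}\label{tm_L2}
For every polyhedron $P$, we have $\cL_P\simeq\cI_{Y_P}\otimes\R$, and the stalks of this complex have even cohomology.
\end{tm}

We first prove two lemmas. An $\bS$-invariant form has \emph{bidegree} $(p,q)$ if it has degree $p$ in the $d\theta_j$ and degree $q$ in the $dm_j$ (equivalently, in the $dx_j$). We call $p$ the \emph{angular degree}. Different bidegrees are orthogonal and $d$ has bidegree $(0,1)$. Hence the invariant forms of angular degree $p$ form an orthogonal direct summand $A_p(P)$ of $L(Y_P^\circ)$.

\subsection*{Harmonic forms over a polytope}
We use the following standard facts about a complete K\"ahler manifold $(Z,\omega)$ of complex dimension $e$, see \cite[\S\S1.1--1.2]{Gro}. The space $\mathbf H^*$ of square-integrable harmonic forms is the orthogonal complement of $dL(Z)$ in the closed square-integrable forms. By the K\"ahler identities, $\mathbf H^*\otimes\C$ is stable under the decomposition into types, and $\omega^j\colon\mathbf H^{e-j}\to\mathbf H^{e+j}$ is bijective. If $L(Z)$ has finite-dimensional cohomology, then $dL(Z)$ is closed by the open mapping theorem, so this cohomology is $\mathbf H^*$.

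\begin{lm}\label{lm_polytope}
Let $Q$ be a polytope of dimension $n-1$ such that $L(Y_Q^\circ)$ has finite-dimensional cohomology. Then $A_p(Q)$ has cohomology only in degree $2p$, and
\[
\omega_Q\colon H^{2p-2}(A_{p-1}(Q))\to H^{2p}(A_p(Q))
\]
is injective for $2p\leq n$ and surjective for $2p\geq n$.
\end{lm}

\begin{proof}
The Laplacian preserves the bidegree of invariant forms, and $\omega_Q$ is invariant of bidegree $(1,1)$. By the facts just recalled, it is enough to show that an invariant form $\beta\in\mathbf H^*$ of bidegree $(p,q)$ vanishes if $p\neq q$.

Define derivations $E$ and $E'$ of the algebra of forms, linear over functions, by
\[
E(d\theta_j)=dx_j,\quad E(dx_j)=0,\qquad E'(dx_j)=d\theta_j,\quad E'(d\theta_j)=0.
\]
Their commutator acts by $q-p$ in bidegree $(p,q)$. Their difference acts by $\sqrt{-1}(a-b)$ on forms of complex type $(a,b)$, hence it preserves $\mathbf H^*$. Since $E\beta$ and $E'\beta$ have different bidegrees, both lie in $\mathbf H^*$.

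On invariant forms, $E$ is the Lie derivative along $\xi=\sum_jx_j\,\partial/\partial\theta_j$. By \eqref{eq_metric}, the length of $\xi$ equals that of $d\varphi=-\sum_id\ell_i/\ell_i$. This is bounded, since each summand has length at most $1$. Thus the harmonic form $E\beta=d(\iota_\xi\beta)$ lies in $dL(Y_Q^\circ)$, so it is zero. The same argument applied to $E'\beta$ gives $EE'\beta=0$. Hence $(q-p)\beta=[E,E']\beta=0$.
\end{proof}

\subsection*{Integration on a half-line}
Let $B$ be an orthogonal direct summand of a complex $L(Z)$, and let $\overline B$ be its $L^2$-closure. Write forms on $(t_0,\infty)\times Z$ as $\beta=\beta_0(t)+dt\wedge\beta_1(t)$. Let $B_\loc$ be the complex of those $\beta$ for which the components of $\beta$ and $d\beta$ are locally square-integrable functions of $t$ with values in $\overline B$. For $c\in\R$, let $B\langle c\rangle\subseteq B_\loc$ be the subcomplex where these functions are also square-integrable near $\infty$ for the measure $e^{-ct}dt$.

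\begin{lm}\label{lm_line}
With the above notation, the following hold:
\begin{enumerate}
\item[i)] The pull-back $B\to B_\loc$ is a quasi-isomorphism.
\item[ii)] If $c>0$, then so is the pull-back $B\to B\langle c\rangle$.
\item[iii)] If $c<0$, or if $B$ is acyclic, then $B\langle c\rangle$ is acyclic.
\end{enumerate}
\end{lm}

\begin{proof}
Choose a test function $\psi$ on $(t_0,\infty)$ with integral $1$, and put
\[
\kappa\beta(t)=\int\psi(a)\int_a^t\beta_1(s)\,ds\,da,\qquad \mu\beta=\int\psi(a)\beta_0(a)\,da\in B.
\]
Since $d\beta=d_Z\beta_0+dt\wedge(\partial_t\beta_0-d_Z\beta_1)$, we have
\begin{equation}\label{eq_homotopy}
d\kappa\beta+\kappa d\beta=\beta-\mu\beta.
\end{equation}
This is immediate when the $\beta_i$ are smooth in $t$ with values in $B$, and it follows in general by mollifying in $t$. As $\mu$ is the identity on pull-backs, we get i).

If $c>0$, the operator $\kappa$ preserves square-integrability near $\infty$ for $e^{-ct}dt$. If $c<0$, so does $\kappa_\infty\beta(t)=-\int_t^\infty\beta_1(s)\,ds$. Indeed, after conjugating by $e^{-ct/2}$, the kernels of both operators are bounded for large $t$ by a constant times $e^{-|c||t-s|/2}$, and convolution with an integrable function is bounded on $L^2$. This gives ii). If $c<0$, translating $\psi$ to infinity in \eqref{eq_homotopy} gives $d\kappa_\infty+\kappa_\infty d=\mathrm{id}$ on $B\langle c\rangle$.

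Finally, let $B$ be acyclic, so that $dB$ is closed. Define $h$ on $\overline B$ to be zero on $(dB)^\perp$ and to send each element of $dB$ to its primitive of least norm. It is bounded by the closed graph theorem, and $dh+hd=\mathrm{id}$ on $B$. Mollifying again, we see that $\beta\mapsto h\beta_0-dt\wedge h\beta_1$ is a contracting homotopy of $B\langle c\rangle$.
\end{proof}

\subsection*{The local computation}

\begin{proof}[Proof of Theorem~\ref{tm_L2}]
Let $C$ be a pointed cone of dimension $n\geq1$. Choose integral coordinates such that $r:=m_n$ is positive on $C\smallsetminus\{0\}$. Put $W=\{r<\varepsilon\}\subseteq Y_C$ and $W'=\{0<r<\varepsilon\}$. We will prove the following assertion for all such $C$ and all $\varepsilon>0$.
\begin{enumerate}
\item[$(*_n)$] The group $H^k(\cL_C(W))$ vanishes unless $k$ is even and $k<n$. For all $k<n$, it maps isomorphically to $H^k(\cL_C(W'))$.
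\end{enumerate}

\smallskip\noindent
\emph{Step 1: the theorem holds for $P$ if $(*_n)$ holds for $1\leq n\leq\dim(P)$.}
Let $y\in Y_P$ lie over a point $m$ in the relative interior of a face of codimension $n$. After splitting the lattice, $P$ coincides near $m$ with a translate of $\R^{\dim(P)-n}\times C$, where $C$ is the cone defined by those $\ell_i$ that vanish at $m$. Near $m$, the remaining terms of $g_P$ are bounded, while $g_P$ and $g_C$ each dominate a multiple of the Euclidean metric on their own space. Hence $g_P\approx g_{\mathrm{Eucl}}\oplus g_C$ there, and the inverse matrices are comparable too. So $y$ has a basis of neighborhoods $\Omega\times W$, with $\Omega$ a Euclidean cube, on which $G_P$ is comparable to the product metric. The complement of the orbit of $y$ in such a neighborhood is $\Omega\times W'$.

Products of bump functions on $\Omega$ with bump functions of $r$ have bounded differential. They give partitions of unity that act on $\cL_P$, so the hypercohomology of $\cL_P$ on an open set is computed by its sections. Applying \eqref{eq_homotopy} to each coordinate of $\Omega$, we see that the pull-backs
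\[
\cL_C(W)\to\cL_P(\Omega\times W)\quad\text{and}\quad\cL_C(W')\to\cL_P(\Omega\times W')
\]
are quasi-isomorphisms. For $n=0$, where $W$ is a point, this says that $\cL_P$ resolves $\R$ on the open orbit. For $n\geq1$, it turns $(*_n)$ into Deligne's conditions at $y$, together with the evenness of the stalk.

\smallskip
We now prove $(*_n)$ by induction on $n$. Let $Q=C\cap\{r=1\}$, a polytope of dimension $n-1$ defined by the restrictions $\lambda_i$ of the $\ell_i$. By induction and Step~1, the cohomology of $L(Y_Q^\circ)$ is the intersection cohomology of the compact variety $Y_Q$ (a point, if $n=1$). It is finite-dimensional, so Lemma~\ref{lm_polytope} applies to $Q$.

\smallskip\noindent
\emph{Step 2: the metric on the cone.}
Use the coordinates $t=-\log r$ and $u_j=m_j/r$, for $j<n$, so that $d\ell_i/\ell_i=d\lambda_i/\lambda_i-dt$. Since $r$ is a nonnegative combination of the $\ell_i$, the form $-dt=dr/r$ is at each point a convex combination of the $d\ell_i/\ell_i$. It follows that $g_C\approx dt^2+g_Q$.

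Put $\alpha=d\theta_n+\sum_{j<n}u_j\,d\theta_j$. By \eqref{eq_metric}, a covector $\sum_jw_j\,d\theta_j$ has the same length as the vector $\sum_jw_j\,\partial/\partial m_j$. This correspondence sends $r\alpha$ to $-\partial/\partial t$, and $r\,d\theta_j$ to $\partial/\partial u_j$ for $j<n$. Therefore
\begin{equation}\label{eq_cusp}
G_C\approx dt^2+g_Q+e^{-2t}\Bigl(\alpha^2+\sum_{j,k<n}g_Q^{jk}\,d\theta_j\,d\theta_k\Bigr).
\end{equation}
Give $Z=Q^\circ\times\bS$ the metric $G_Q+\alpha^2$, and let $B_p\subseteq L(Z)$ consist of the invariant forms of angular degree $p$. Compared with the product metric on $\R\times Z$, the metric \eqref{eq_cusp} multiplies the volume by $e^{-nt}$, and the squared length of a form of angular degree $p$ by $e^{2pt}$. With $t_0=-\log\varepsilon$, the invariant subcomplexes are thus
\begin{equation}\label{eq_invariant}
\cL_C(W)^{\bS}=\bigoplus_pB_p\langle n-2p\rangle,\qquad\cL_C(W')^{\bS}=\bigoplus_p(B_p)_\loc.
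\end{equation}
They compute the full cohomology. Indeed, the Killing fields $\partial/\partial\theta_j$ are bounded on $W$, so by Cartan's formula averaging over each circle factor of $\bS$ is homotopic to the identity on both $\cL_C(W)$ and $\cL_C(W')$.

\smallskip\noindent
\emph{Step 3: conclusion.}
The form $d\alpha=\omega_Q$ is bounded, so $B_p=A_p(Q)\oplus\alpha\wedge A_{p-1}(Q)$ is the mapping cone of multiplication by $\omega_Q$. Its cohomology consists of the kernel of the map in Lemma~\ref{lm_polytope}, in degree $2p-1$, and of the cokernel, in degree $2p$. Combining that lemma with Lemma~\ref{lm_line}, we find:
\begin{enumerate}
\item[a)] If $2p<n$, then $H^*(B_p)$ lies in degree $2p<n$, and $H^*(B_p\langle n-2p\rangle)=H^*(B_p)$.
\item[b)] If $2p=n$, then $B_p$ is acyclic, hence so is $B_p\langle0\rangle$.
\item[c)] If $2p>n$, then $H^*(B_p)$ lies in degree $2p-1\geq n$, and $B_p\langle n-2p\rangle$ is acyclic.
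\end{enumerate}
By \eqref{eq_invariant}, the restriction $H^*(\cL_C(W))\to H^*(\cL_C(W'))$ is the inclusion of $\bigoplus_{2p<n}H^{2p}(B_p)$ in $\bigoplus_pH^*(B_p)$. The former is even and is exactly the part of the latter of degree less than $n$. This proves $(*_n)$.
\end{proof}

\section{The decomposition theorem}\label{sec_dec}

Let $D_T(Y)$ be the bounded constructible derived category of sheaves of $\Q$-vector spaces on a toric variety $Y$, equivariant for $T=T_Y$. We use the following facts from \cite{BL}. This category has the usual operations and a Verdier duality $\bD$, all compatible with forgetting the action. It contains the complexes $\cI_{V(\tau)}$, whose endomorphisms are scalars. On an orbit $T/H$ with $H$ a subtorus, all cohomology sheaves are constant and $\Hom(\Q,\Q[k])=H^k(BH,\Q)$, which is zero for odd $k$.

Call $K\in D_T(Y)$ \emph{even} if the stalks of $K$ and of $\bD K$ have even cohomology. Since $\bD\cI_V\simeq\cI_V[2\dim(V)]$, Theorem~C shows that each $\cI_{V(\tau)}[2j]$ is even.

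\begin{lm}\label{lm_split}
Every even complex is a finite direct sum of complexes $\cI_{V(\tau)}[2j]$.
\end{lm}

\begin{proof}
On an orbit, a complex with even stalks is a sum of even shifts of $\Q$, since the connecting maps of its truncation triangles have odd degree. If $K$ and $K'$ are even and $i$ is the inclusion of an orbit, this applies to $i^*K$ and to $i^!K'=\bD i^*\bD K'$. Hence $\Hom(i^*K,i^!K'[1])=0$. When $U\subseteq U'$ are invariant open sets that differ by this orbit, we have an exact sequence
\[
\Hom(K|_{U'},K'|_{U'})\to\Hom(K|_U,K'|_U)\to\Hom(i^*K,i^!K'[1])=0.
\]
Adding one orbit at a time, we see that every morphism between even complexes over an invariant open set extends to $Y$.

Now let $K\neq0$ be even, and let $\tau$ be a minimal cone with $K|_{O(\tau)}\neq0$. Then $K|_{U_\tau}$ is supported on $O(\tau)$, so it has a direct summand $J|_{U_\tau}$, where $J=\cI_{V(\tau)}[2j]$ for some $j$. Extend the inclusion and the projection to morphisms $J\to K\to J$. The composite is a scalar and is the identity on $O(\tau)$, so $J$ is a direct summand of $K$. The complement is even, and we conclude by induction on $\sum_\sigma\dim\cH^*(K)_{x_\sigma}$.
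\end{proof}

\begin{proof}[Proof of Theorem~A]
The direct image of $\cI$ under a toric fibration is equivariant, and it is self-dual up to an even shift. It is therefore even as soon as its stalks are. Let $\pi\colon X'\to X$ be given by a simplicial refinement of $\Delta_X$. By Theorem~B and proper base change, $R\pi_*\Q_{X'}$ and $R(f\pi)_*\Q_{X'}$ are even. As $\pi$ is an isomorphism over $T_X$, Lemma~\ref{lm_split} shows that $\cI_X$ is a direct summand of $R\pi_*\Q_{X'}$. So $Rf_*\cI_X$ is a direct summand of $R(f\pi)_*\Q_{X'}$, and its stalks are even. A second application of Lemma~\ref{lm_split} gives \eqref{eq_dec} and iii). Since $s_{\tau,b}$ is the multiplicity of $IC_{V(\tau)}$ in the perverse cohomology sheaf ${}^p\cH^b(Rf_*IC_X)$, duality gives i).

To prove ii), choose an $f$-ample invariant Cartier divisor $D$ and form the relative cone
\[
g\colon\widehat X=\Spec_X\bigoplus_{k\geq0}\cO_X(kD)\longrightarrow\widehat Y=\Spec_Y\bigoplus_{k\geq0}f_*\cO_X(kD).
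\]
The map $g$ is proper. The preimage of the vertex section $Y\subset\widehat Y$ is the zero section $X$ of the line bundle $\widehat X$, on which $g$ equals $f$, and $g$ is an isomorphism over $\widehat Y\smallsetminus Y$ \cite[\S8.8]{EGA}. Both varieties are toric with torus $T_X\times\C^*$, so $g$ is a toric fibration. By what we have proved,
\[
Rg_*IC_{\widehat X}\simeq IC_{\widehat Y}\oplus\bigoplus_{\tau\in\Delta_Y}\bigoplus_{b\in\Z}IC_{V(\tau)}^{\oplus\widehat s_{\tau,b}}[-b],\qquad\text{with }\ \widehat s_{\tau,b}=\widehat s_{\tau,-b}.
\]
Restrict this to $Y$. The left-hand side becomes $Rf_*IC_X[1]$, and the support condition for $IC_{\widehat Y}$ gives ${}^p\cH^b(IC_{\widehat Y}|_Y)=0$ for $b\geq0$. Hence $\widehat s_{\tau,b}\leq s_{\tau,b+1}$ for all $b$, with equality if $b\geq0$. For $b\geq0$ we obtain
\[
s_{\tau,b+2}=\widehat s_{\tau,b+1}=\widehat s_{\tau,-b-1}\leq s_{\tau,-b}=s_{\tau,b}.\qedhere
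\]
\end{proof}

\section{Combinatorics of the multiplicities}\label{sec_comb}

We end by recovering \cite[Theorems 7.3 and 7.6]{dCMM}. For cones $\tau\subseteq\sigma$ of a fan, let $R_{\tau,\sigma}\in\Z[T,T^{-1}]$ be the Poincar\'e polynomial of the stalk of $IC_{V(\tau)}$ at $x_\sigma$. The matrix $(R_{\tau,\sigma})$ is triangular with powers of $T$ on the diagonal, so it has an inverse $(\widetilde R_{\tau,\sigma})$. Given a toric fibration $f\colon X\to Y$, let $P_{f,\sigma}$ be the Poincar\'e polynomial of $H^*(f^{-1}(x_\sigma),IC_X)$, and put $S_\tau=\sum_bs_{\tau,b}T^b$.

\begin{cor}
For all cones $\sigma,\tau\in\Delta_Y$, we have
\[
S_\tau=\sum_{\nu\subseteq\tau}\widetilde R_{\nu,\tau}P_{f,\nu}
\qquad\text{and}\qquad
P_{f,\sigma}=\sum_{f_*(\gamma)=\sigma}R_{0,\gamma}\cdot(T^2-1)^{\codim(\gamma)-\codim(\sigma)}.
\]
\end{cor}

\begin{proof}
Taking stalks in \eqref{eq_dec} gives $P_{f,\nu}=\sum_{\tau\subseteq\nu}S_\tau R_{\tau,\nu}$, which is equivalent to the first formula.

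The fiber $f^{-1}(x_\sigma)$ is the disjoint union of the kernels of the maps $O(\gamma)\to O(\sigma)$ with $f_*(\gamma)=\sigma$. These kernels are tori, because $f_N$ is surjective. If $X$ is simplicial, Theorem~B shows that the Poincar\'e polynomial of the fiber equals its virtual Poincar\'e polynomial, which is additive and takes the value $(T^2-1)^a$ on $(\C^*)^a$. This proves the second formula in that case.

In general, both sides of the formula make sense with any constructible complex $K$ in place of $IC_X$, reading $R_{0,\gamma}$ as the Poincar\'e polynomial of $K_{x_\gamma}$. Both are compatible with sums and shifts. They agree for $K=R\pi_*\Q_{X'}$, with $\pi$ a simplicial refinement, by the simplicial case applied to $\pi$ and $f\pi$. They agree for $K=IC_{V(\eta)}$ with $\eta\neq0$, by induction on $\dim(X)$ applied to the fibration $V(\eta)\to V(f_*(\eta))$. By Theorem~A for $\pi$, they agree for $K=IC_X$.
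\end{proof}

For simplicial $X$, the second formula gives the Betti numbers of the fibers \cite[Corollary C]{dCMM}. Setting $T=1$ in both formulas gives \cite[Theorem F]{dCMM}. If $X$ and $Y$ are both simplicial, then all $R_{\nu,\tau}(1)$ equal $1$, so $\widetilde R_{\nu,\tau}(1)=(-1)^{\dim(\tau)-\dim(\nu)}$ by M\"obius inversion, and we get \cite[Theorem E]{dCMM}.

\begin{thebibliography}{dCMM}

\bibitem[AHL]{AHL}
O.~Amini, J.~Huh, and M.~Larson, A decomposition theorem for Lefschetz modules, arXiv:2511.02026.

\bibitem[BBFK]{BBFK}
G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, and L.~Kaup, Combinatorial intersection cohomology for fans, Tohoku Math. J. 54 (2002), 1--41.

\bibitem[BBD]{BBD}
A.~Beilinson, J.~Bernstein, and P.~Deligne, Faisceaux pervers, Ast\'erisque 100 (1982), 5--171.

\bibitem[BL]{BL}
J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

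\bibitem[BrL]{BrL}
P.~Bressler and V.~Lunts, Intersection cohomology on nonrational polytopes, Compositio Math. 135 (2003), 245--278.

\bibitem[CGM]{CGM}
J.~Cheeger, M.~Goresky, and R.~MacPherson, $L^2$-cohomology and intersection homology of singular algebraic varieties, in \emph{Seminar on Differential Geometry}, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 303--340.

\bibitem[deC]{deC}
M.~A.~de Cataldo, Proper toric maps over finite fields, arXiv:1503.02679.

\bibitem[dCM]{dCM}
M.~A.~de Cataldo and L.~Migliorini, The Hodge theory of algebraic maps, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 693--750.

\bibitem[dCMM]{dCMM}
M.~A.~de Cataldo, L.~Migliorini, and M.~Musta\c{t}\u{a}, Combinatorics and topology of proper toric maps, J. Reine Angew. Math. 744 (2018), 133--163; arXiv:1407.3497.

\bibitem[DL]{DL}
J.~Denef and F.~Loeser, Weights of exponential sums, intersection cohomology, and Newton polyhedra, Invent. Math. 106 (1991), 275--294.

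\bibitem[EGA]{EGA}
A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique II, Publ. Math. IH\'ES 8 (1961).

\bibitem[Fie]{Fie}
K.-H.~Fieseler, Rational intersection cohomology of projective toric varieties, J. Reine Angew. Math. 413 (1991), 88--98.

\bibitem[Ful]{Ful}
W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131, Princeton Univ. Press, 1993.

\bibitem[GM]{GM}
M.~Goresky and R.~MacPherson, Intersection homology II, Invent. Math. 72 (1983), 77--129.

\bibitem[Gro]{Gro}
M.~Gromov, K\"ahler hyperbolicity and $L_2$-Hodge theory, J. Differential Geom. 33 (1991), 263--292.

\bibitem[Gui]{Gui}
V.~Guillemin, Kaehler structures on toric varieties, J. Differential Geom. 40 (1994), 285--309.

\bibitem[Ish]{Ish}
M.-N.~Ishida, Torus embeddings and algebraic intersection complexes, II, arXiv:alg-geom/9403009.

\bibitem[JMW]{JMW}
D.~Juteau, C.~Mautner, and G.~Williamson, Parity sheaves, J. Amer. Math. Soc. 27 (2014), 1169--1212.

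\bibitem[Kar1]{Kar1}
K.~Karu, Hard Lefschetz theorem for nonrational polytopes, Invent. Math. 157 (2004), 419--447.

\bibitem[Kar2]{Kar2}
K.~Karu, Relative hard Lefschetz theorem for fans, Adv. Math. 347 (2019), 859--903.

\bibitem[Leu]{Leu}
N.~C.~Leung, Mirror symmetry without corrections, Comm. Anal. Geom. 13 (2005), 287--331.

\bibitem[Loo]{Loo}
E.~Looijenga, $L^2$-cohomology of locally symmetric varieties, Compositio Math. 67 (1988), 3--20.

\bibitem[Oda]{Oda}
T.~Oda, \emph{Convex bodies and algebraic geometry}, Springer, 1988.

\bibitem[Sai]{Sai}
M.~Saito, Modules de Hodge polarisables, Publ. Res. Inst. Math. Sci. 24 (1988), 849--995.

\bibitem[Tot]{Tot}
B.~Totaro, Chow groups, Chow cohomology, and linear varieties, Forum Math. Sigma 2 (2014), e17.

\bibitem[Web]{Web}
A.~Weber, Weights in the cohomology of toric varieties, arXiv:math/0301314.

\bibitem[Wen]{Wen}
X.~Wen, Cyclic covers, perverse sheaves and the decomposition theorem, arXiv:2612.50960.

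\bibitem[Zuc]{Zuc}
S.~Zucker, $L_2$ cohomology of warped products and arithmetic groups, Invent. Math. 70 (1982), 169--218.

\end{thebibliography}

\end{document}
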